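\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\X{{\mathcal X}}
\def\LL{{\mathcal L}}
\def\Gbar{{\overline{\Gamma}}}

\DeclareMathOperator*{\av}{av}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}

\begin{document}

\title[Hall's equivalence and normal subgroups]{Hall's equivalence for Hecke
pairs\\ and dilation from normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Gamma,M)$ be a Hecke pair and $N$ a normal, or merely ascendant,
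subgroup containing $M$. We prove that a representation of the Hecke algebra of
$(\Gamma,M)$ comes from a unitary representation of $\Gamma$ as soon as its
restriction to the Hecke algebra of $(N,M)$ comes from one of $N$. Hall's
equivalence of categories follows for all subnormal and all protonormal Hecke
subgroups, and for these we decide when it captures every representation of the
locally compact completion. For metabelian groups the equivalence holds exactly
when the Hecke algebra has an enveloping $C^*$-algebra. A Coxeter group and a
Kac--Moody group show that this is false in general.
\end{abstract}

\maketitle

A group $\Gamma$ and a subgroup $M$ form a Hecke pair if $M$ is commensurable
with each of its conjugates. The Hecke algebra $\H(\Gamma,M)$ then acts on the
$M$-fixed vectors of every unitary representation $U$ of $\Gamma$, and we denote
this action by $\pi_U$. Let $\mathcal C(\Gamma,M)$ be the category of unitary
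representations generated by their $M$-fixed vectors. Hall \cite{H} asked when
$U\mapsto\pi_U$ is an equivalence between $\mathcal C(\Gamma,M)$ and the
category of all representations of $\H(\Gamma,M)$. When it is, we call
$(\Gamma,M)$ a \emph{Hall pair}.

Larsen and Raeburn \cite{LR} studied pairs modelled on that of Bost and Connes
\cite{BC}. In their setting $\Gamma=N\rtimes G$, the subgroup $M$ is normal in
$N$, and $G=S^{-1}S$ for an Ore semigroup $S$ whose elements enlarge $M$. Their
main theorem says that $(\Gamma,M)$ is a Hall pair, and that
$\mathcal C(\Gamma,M)$ consists of all the continuous unitary representations of
a locally compact completion $\Gbar$. Kaliszewski, Landstad and Quigg obtained
both conclusions whenever the conjugates of $M$ are directed downwards
\cite[\S6]{KLQ}, and the first whenever $M$ is normal in a normal subgroup
\cite[Theorem~5.13]{KLQ}.

The Hecke algebra of a Hall pair has an enveloping $C^*$-algebra, and this
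weaker property is known in more cases. Exel \cite{E} proved it when $M$ is
\emph{protonormal}, meaning that $MM'=M'M$ for every conjugate $M'$ of $M$.
Palma \cite{P1} proved it for subnormal and ascendant subgroups, and reduced the
existence problem for $(\Gamma,M)$ to the one for $(N,M)$ when $N$ is ascendant.
He then obtained Hall's equivalence under an additional spectral hypothesis on
$\Gbar$, which holds for groups of subexponential growth \cite{P2}. Iwahori
subgroups are another source of Hall pairs: the theorem of Barbasch and Moy
\cite{BM} has recently been extended to buildings of arbitrary type by Caprace,
Lou\'e and Thom \cite{CLT}, and to many Bushnell--Kutzko types by Ciubotaru
\cite{C}. The pairs in \cite{H,Tz,P2,LP} for which Hall's equivalence fails have
no enveloping $C^*$-algebra.

In \S\ref{secasc} we show that whether a representation of $\H(\Gamma,M)$ has
the form $\pi_U$ can be tested on any ascendant subgroup $N$ containing $M$
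(Theorem~\ref{transfer}). Thus a Hecke pair $(N\rtimes G,M)$ with $M\subset N$
is a Hall pair whenever $(N,M)$ is. There is no semigroup, $M$ need not be normal
in $N$, and there is no condition on growth. In \S\ref{secab} we use this and a
deformation argument to prove that, for metabelian $\Gamma$, the existence of an
enveloping $C^*$-algebra is sufficient for Hall's equivalence as well as
necessary.

Our main result is Theorem~\ref{main}. It gives Hall's equivalence for all
ascendant and all protonormal Hecke subgroups, and more generally whenever $M$
has finite index in each group generated by $M$ and finitely many conjugates.
For these pairs it also gives a necessary and sufficient condition, involving
only finite permutation representations, for the second conclusion of Larsen and
Raeburn.

One would like to know whether the criterion for metabelian groups is valid for
every Hecke pair. We show in \S\ref{exs} that it is not, even if every
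representation of the Hecke algebra is bounded for the $L^1$-norm
(Theorem~\ref{counter}). We know of no earlier pair which has an enveloping
$C^*$-algebra and is not a Hall pair. We have not been able to decide whether
such a pair can be solvable.

Several of our tools come from elsewhere. The Hermitian form in
Lemma~\ref{indef} is standard \cite{H,KLQ,CLT}. When $N$ is normal,
$\H(\Gamma,M)$ is graded by $\Gamma/N$, and this case of Theorem~\ref{transfer}
is a close relative of the theorem that hereditary Fell subbundles give
hereditary subalgebras of full cross-sectional algebras (see
\cite[Theorem~4.3]{AF}); we give a direct proof. Our counterexamples use the
reflection representation of an Iwahori--Hecke algebra \cite{CIK}, whose
signature is used in \cite{CLT} to study property~(T).

\subsection*{Conventions}

If a vector-valued function $f$ on a group $L$ is constant on the cosets of a
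subgroup of finite index, then $\av_{m\in L}f(m)$ is its mean over these cosets.
The $*$-algebra $\H(\Gamma,M)$ has a basis of normalised characteristic
functions $T_\gamma=|M\gamma M/M|^{-1}\chi_{M\gamma M}$, one for each double
coset, and
\[
T_\gamma T_\delta=\av_{m\in M}T_{\gamma m\delta},\qquad
T_\gamma^*=T_{\gamma^{-1}}.
\]
Its representations are unital $*$-homomorphisms into the bounded operators on a
Hilbert space. If $M\subset N\subset\Gamma$, then $\H(N,M)$ is a $*$-subalgebra
of $\H(\Gamma,M)$.

A $\Gamma$-module $V$ is \emph{$M$-finite} if all $M$-orbits in $V$ are finite.
For each subgroup $L$ commensurable with $M$, the formula $p_Lv=\av_{m\in L}mv$
then defines an idempotent whose range is the space $V^L$ of $L$-fixed vectors,
and $T_\gamma v:=p_M\gamma v$ makes $V^M$ an $\H(\Gamma,M)$-module. If $V$ has an
invariant Hermitian form $[\cdot,\cdot]$, then $p_L$ is self-adjoint and
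$[xv,w]=[v,x^*w]$ for $x\in\H(\Gamma,M)$ and $v,w\in V^M$. Forms are linear in the
first variable, and \emph{positive} means positive semidefinite.

Let $\LL$ be the set of finite intersections of conjugates of $M$, and let
$\Gbar$ be the Schlichting completion of $\Gamma$ \cite{Tz,KLQ}. It is a locally
compact group in which the image of $\Gamma$ is dense, and the closures of the
images of the $L\in\LL$ are compact open subgroups forming a neighbourhood base
at $e$. So restriction identifies the continuous unitary representations of
$\Gbar$ with the unitary representations of $\Gamma$ on spaces $\K$ in which
$\bigcup_{L\in\LL}\K^L$ is dense. These include all the objects of
$\mathcal C(\Gamma,M)$. If $p$ is the projection associated to the closure of
$M$, then $\H(\Gamma,M)=pC_c(\Gbar)p$.

The enveloping algebra $C^*(\Gamma,M)$ exists when $\sup_\pi\|\pi(x)\|<\infty$
for every $x\in\H(\Gamma,M)$. There are then canonical surjections
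\begin{equation}\label{completions}
C^*(\Gamma,M)\longrightarrow C^*(L^1(\Gamma,M))\longrightarrow pC^*(\Gbar)p,
\end{equation}
where $L^1(\Gamma,M)$ is the completion of $\H(\Gamma,M)$ in the $\ell^1$-norm
for the basis $\{T_\gamma\}$. By \cite[Corollaries~5.11 and~5.19]{KLQ}, the
functor $U\mapsto\pi_U$ is always full and faithful on $\mathcal C(\Gamma,M)$,
and it is an equivalence if and only if $C^*(\Gamma,M)$ exists and both maps in
\eqref{completions} are isomorphisms.

\section{Dilation from an ascendant subgroup}\label{secasc}

Let $(\Gamma,M)$ be a Hecke pair, and let $\pi$ be a representation of
$\H(\Gamma,M)$ on $H$. A \emph{dilation} of $\pi$ is a representation $U$ in
$\mathcal C(\Gamma,M)$ such that $\pi_U$ is unitarily equivalent to $\pi$. Thus
$(\Gamma,M)$ is a Hall pair exactly when every $\pi$ has a dilation.

A subgroup $N$ of $\Gamma$ is \emph{ascendant} if there is a well-ordered chain
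of subgroups $N_\alpha$, beginning at $N$ and ending at $\Gamma$, in which each
$N_\alpha$ is normal in $N_{\alpha+1}$ and the terms at limit ordinals are the
unions of their predecessors. It is subnormal if the chain can be chosen finite.

\begin{thm}\label{transfer}
Let $(\Gamma,M)$ be a Hecke pair, and let $N$ be an ascendant subgroup of
$\Gamma$ containing $M$. A representation of $\H(\Gamma,M)$ has a dilation if and
only if its restriction to $\H(N,M)$ has a dilation.
\end{thm}

The proof uses three lemmas. The first says that a dilation always exists if we
allow the inner product to be indefinite.

\begin{lem}\label{indef}
There is an $M$-finite $\Gamma$-module $V$ with an invariant Hermitian form such
that $V^M=H$, both as an inner-product space and as an $\H(\Gamma,M)$-module,
and $V=\lsp\Gamma H$. For any subgroup $N$ containing $M$, the restriction of
$\pi$ to $\H(N,M)$ has a dilation if and only if the form is positive on
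$\lsp NH$.
\end{lem}

\begin{proof}
Give $\C[\Gamma/M]\otimes H$ the invariant Hermitian form
\begin{equation}\label{form}
[\gamma M\otimes h,\delta M\otimes k]=(\pi(T_{\delta^{-1}\gamma})h\mid k),
\end{equation}
and let $V$ be the quotient by its radical. Then $V$ is $M$-finite, and
$h\mapsto M\otimes h$ embeds $H$ isometrically in $V^M$. For $h,k\in H$ we have
\[
[p_M\gamma h,\delta k]=\av_{m\in M}(\pi(T_{\delta^{-1}m\gamma})h\mid k)
=(\pi(T_{\delta^{-1}})\pi(T_\gamma)h\mid k)=[\pi(T_\gamma)h,\delta k].
\]
Hence $p_M\gamma h=\pi(T_\gamma)h$, and $V^M=p_MV=H$.

Suppose that the form is positive on $\lsp NH$, and let $\K$ be the Hausdorff
completion. The orthogonal projection on $\K^M$ is induced by $p_M$, and $H$ is
complete, so $\K^M=H$ and the representation of $N$ on $\K$ is a dilation.
Conversely, if $U$ is a dilation of the restriction, then \eqref{form} gives
$[\xi,\xi]=\|\sum U_{n_k}h_k\|^2$ for $\xi=\sum n_kh_k$ in $\lsp NH$.
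\end{proof}

\begin{lem}\label{spectral}
Let a group $N$ act unitarily on $\K$, and let $M_1,\dots,M_r$ be subgroups whose
fixed vectors together generate $\K$. If a bounded self-adjoint operator $P$
commutes with $N$ and is positive on each $\K^{M_j}$, then $P\geq0$.
\end{lem}

\begin{proof}
The spectral projection $E$ of $P$ for $(-\infty,0)$ commutes with $N$. For
$\xi\in\K^{M_j}$ we therefore have $E\xi\in\K^{M_j}$, and
$(PE\xi\mid E\xi)\geq0$ forces $E\xi=0$. So $\ker E$ is a closed invariant
subspace containing every $\K^{M_j}$, and $E=0$.
\end{proof}

To apply this we need the form on $V$ to be given by a bounded operator, and
this is where normality is used. Suppose that $N$ is normal in $\Gamma$, contains
$M$, and that the form is positive on $\lsp NH$. Fix
$\gamma_1,\dots,\gamma_r\in\Gamma$, and put
\[
M_j=\gamma_jM\gamma_j^{-1},\quad p_j=p_{M_j},\quad H_j=\gamma_jH=V^{M_j},\quad
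X_j=\lsp NH_j.
\]
Each $H_j$ is a Hilbert space. Since $X_j=\gamma_j\lsp NH$, the form is positive
on $X_j$; we write $\|\cdot\|$ for the associated seminorm and $\K_j$ for the
Hausdorff completion, on which $N$ acts unitarily. Since $M_j\subset N$, each
$p_j$ maps each $X_i$ into itself and induces the orthogonal projection of $\K_i$
on $\K_i^{M_j}$.

\begin{lem}\label{CS}
For $\xi\in X_i$ and $\eta\in X_j$ we have $|[\xi,\eta]|\leq\|\xi\|\,\|\eta\|$.
\end{lem}

\begin{proof}
For $v\in H_j$, the Cauchy--Schwarz inequality in $H_j$ gives
\[
|[\xi,v]|=|[p_j\xi,v]|\leq\|p_j\xi\|\,\|v\|\leq\|\xi\|\,\|v\|.
\]
By $N$-invariance, the functional $[\cdot,\eta]$ is then bounded on $X_i$ for each
$\eta\in X_j$. So there is an $N$-equivariant linear map $R:X_j\to\K_i$ such that
$[\xi,\eta]=(\xi\mid R\eta)$, and $R$ is contractive on $H_j$. Define
$S\in B(H_j)$ by $(Sv\mid w)=(Rv\mid Rw)$, so that $0\leq S\leq1$.

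For $n\in N$, the operator $\sigma_n:=p_jn|_{H_j}$ is unitarily equivalent to
$\pi(T_{\gamma_j^{-1}n\gamma_j})$. Thus it is bounded, and
$\sigma_n^*=\sigma_{n^{-1}}$. For $v,w\in H_j$ the vector $Rw$ is fixed by $M_j$,
and hence
\[
(Rnv\mid Rw)=(Rp_jnv\mid Rw)=(S\sigma_nv\mid w).
\]
The left-hand side is also $(Rv\mid Rn^{-1}w)=(v\mid S\sigma_n^*w)$. Therefore $S$
commutes with every $\sigma_n$, and so does $D:=(1-S)^{1/2}$. For
$\eta=\sum_kn_kv_k$ with $n_k\in N$ and $v_k\in H_j$, we deduce that
\[
\|\eta\|^2-\|R\eta\|^2=\sum_{k,l}\big((1-S)\sigma_{n_l^{-1}n_k}v_k\mid v_l\big)
=\Big\|\sum_kn_kDv_k\Big\|^2\geq0.
\]
So $R$ is contractive on all of $X_j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
By Lemma~\ref{indef}, we must show that if the form is positive on $\lsp NH$,
then it is positive on $V$. Suppose first that $N$ is normal. Every vector of $V$
lies in $X_1+\dots+X_r$ for suitable $\gamma_1,\dots,\gamma_r$. By
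Lemma~\ref{CS}, there is a bounded self-adjoint operator $P$ on
$\K:=\bigoplus_i\K_i$ such that
\[
(P\xi\mid\xi)=\Big[\sum_i\xi_i,\sum_i\xi_i\Big]\ \text{ for
$\xi=(\xi_i)\in\textstyle\bigoplus_iX_i$,}
\]
and $P$ commutes with $N$. The vectors $(p_j\xi_i)_i$ are dense in $\K^{M_j}$, and
the sum of the entries of such a vector lies in $H_j$, where the form is
positive. So $P$ is positive on $\K^{M_j}$. This subspace contains the copy of
$H_j$ in $\K_j$, which generates $\K_j$. Lemma~\ref{spectral} now gives
$P\geq0$, and the form is positive on $X_1+\dots+X_r$.

In general, we prove by transfinite induction that the form is positive on each
$\lsp N_\alpha H$. At a successor ordinal we apply the normal case to the pair
$(N_{\alpha+1},M)$. At a limit ordinal the space is the union of the earlier
ones.
\end{proof}

\section{Abelian normal subgroups}\label{secab}

For the infinite dihedral group and a subgroup of order two, the Hecke algebra is
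the polynomial algebra in one self-adjoint variable \cite[Example~3.4]{Tz}. Each
character which has no dilation belongs to an unbounded family. We show next that
the same mechanism works in every metabelian group.

\begin{thm}\label{metab}
Let $(\Gamma,M)$ be a Hecke pair, and suppose that $\Gamma$ has an abelian normal
subgroup $A$ such that $N:=AM$ is normal in $\Gamma$. Then $(\Gamma,M)$ is a Hall
pair if and only if $C^*(\Gamma,M)$ exists.
\end{thm}

We first describe $\H(N,M)$. The group $N$ acts by conjugation on
$Q:=A/(A\cap M)$, with $A$ acting trivially. The orbits are finite, because
$M\cap aMa^{-1}$ fixes the class of $a$. So the closure $K$ of the image of $N$
in $\Aut Q$, for the topology of pointwise convergence, is a compact group. The
double cosets of $M$ in $N$ correspond to the orbits in $Q$, and sending $T_a$ to
the mean of the orbit of $a$ identifies $\H(N,M)$ with the commutative
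$*$-algebra $\C[Q]^K$.

Let $\X=\Hom(Q,\C^\times)$, with the topology of pointwise convergence; we also
regard its elements as functions on $A$. Each $\chi\in\X$ defines a homomorphism
$\C[Q]\to\C$, whose restriction to $\H(N,M)$ we call $\phi_\chi$. We write
\[
\chi^\dagger=\overline{\chi}^{\,-1}\quad\text{and}\quad
\chi_t=\chi|\chi|^t\ \text{ for $t\geq0$.}
\]

\begin{lem}\label{chars}
\textup{(a)} Every unital homomorphism $\H(N,M)\to\C$ has the form $\phi_\chi$,
and $\phi_\chi=\phi_\psi$ only if $\psi\in K\chi$.

\textup{(b)} For each $a\in A$ there are $z_1,\dots,z_d\in\H(N,M)$ such that
$|\chi(a)|\leq1+\max_i|\phi_\chi(z_i)|$ for every $\chi\in\X$.
\end{lem}

\begin{proof}
The class of $a$ is a root of the monic polynomial $\prod_b(x-b)$, where $b$ runs
over its orbit. The coefficients $z_i$ lie in $\C[Q]^K$, and (b) is the usual
bound for the roots of a polynomial. We also see that $\C[Q]$ is integral over
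$\C[Q]^K$, so complex homomorphisms extend from the smaller algebra to the
larger. Suppose $\phi_\chi=\phi_\psi$. On each finitely generated $K$-invariant
subgroup $Q_0$ of $Q$, the group $K$ acts through a finite quotient, and the
invariants of a finite group separate its orbits. Thus the closed sets
$\{k\in K:k\chi=\psi\text{ on }Q_0\}$ are nonempty, and by compactness they have a
common point.
\end{proof}

Suppose now that $\pi$ is a representation of $\H(\Gamma,M)$ with no dilation. By
Theorem~\ref{transfer} and Lemma~\ref{indef}, some matrix
$(\pi(T_{a_i^{-1}a_j}))$ with $a_i\in A$ is not positive. Its entries lie in the
commutative $C^*$-algebra generated by $\pi(\H(N,M))$, and so its image under
some character $\omega$ of this algebra is not positive. Write
$\omega\circ\pi=\phi_\chi$. Since $\phi_\chi$ preserves adjoints, we have
$\phi_\chi=\phi_{\chi^\dagger}$, and $\chi^\dagger$ lies in the compact orbit
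$\Omega:=K\chi$. If $\mu$ is the invariant probability measure on $\Omega$, then
$\phi_\chi(T_a)=\int\psi(a)\,d\mu(\psi)$. This would be a positive definite
function of $a$ if $\chi$ were unitary. Hence
\begin{equation}\label{nonunitary}
|\chi(a_0)|>1\ \text{ for some $a_0\in A$.}
\end{equation}
If $y\in\H(\Gamma,M)$ is supported in a single coset of $N$ and $z\in\H(N,M)$,
then $y^*zy\in\H(N,M)$. Extending $\omega$ to a state of $B(H)$ shows that
\begin{equation}\label{state}
\phi_\chi(y^*y)\geq0\quad\text{and}\quad
|\phi_\chi(y^*zy)|\leq\|\pi(z)\|\,\phi_\chi(y^*y).
\end{equation}

Our aim is to build a representation of $\H(\Gamma,M)$ from each $\chi_t$. The map
$\psi\mapsto\psi^\dagger$ commutes with $K$, and hence preserves $\Omega$ and
$\mu$. On the space $E$ of locally constant functions on $\Omega$, the formulas
\[
[f,g]=\int_\Omega f(\psi)\overline{g(\psi^\dagger)}\,d\mu(\psi),\qquad
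(\rho_t(am)f)(\psi)=\psi_t(a)f(m^{-1}\psi)
\]
(where $a\in A$ and $m\in M$) define a Hermitian form and an action $\rho_t$ of
$N$ which preserves it. The functions $\rho_0(a)1:\psi\mapsto\psi(a)$ span $E$.
Indeed, each takes finitely many values, so the algebra they span contains the
characteristic functions of their level sets, and these sets generate the
Boolean algebra of open and closed subsets of $\Omega$.

Let $V_t=\bigoplus_{\gamma N\in\Gamma/N}\gamma\otimes E$ be the $\Gamma$-module
algebraically induced from $\rho_t$, with the invariant form for which the
summands are orthogonal copies of $E$. It is $M$-finite, and
\[
V_t^M=\bigoplus_{\gamma N\in\Gamma/N}\gamma\otimes E_t^\gamma,
\]
where $E_t^\gamma$ is the space of vectors fixed by $\rho_t(\gamma^{-1}M\gamma)$.

\begin{lem}\label{lines}
Suppose that $f$ is a nonzero element of $E_t^\gamma$, and define
$\chi^\gamma(a)=\chi(\gamma^{-1}a\gamma)$. Then $E_t^\gamma=\C f$, the character
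$\chi^\gamma$ belongs to $\X$, and $\H(N,M)$ acts on $\gamma\otimes f$ by
$\phi_{(\chi^\gamma)_t}$. Moreover,
\begin{equation}\label{tame}
[f,f]>0\quad\text{and}\quad|\phi_{\chi^\gamma}(z)|\leq\|\pi(z)\|\ \text{ for
$z\in\H(N,M)$.}
\end{equation}
\end{lem}

\begin{proof}
Put $M'=\gamma^{-1}M\gamma$. Then $AM'=N$, so $M'$ has dense image in $K$. The zero
set of $f$ is closed and $M'$-invariant, and is therefore empty. This applies to
every nonzero element of $E_t^\gamma$, so $E_t^\gamma=\C f$. The function
$f(\psi)\overline{f(\psi^\dagger)}$ is $M'$-invariant too, and hence is a nonzero
constant; in particular, $[f,f]\neq0$. If $a\in A\cap M$, then
$\gamma^{-1}a\gamma$ fixes $f$, which gives $\chi^\gamma(a)=1$. Thus
$\chi^\gamma\in\X$. For $a\in A$, the element $T_a$ acts on the line
$\gamma\otimes E_t^\gamma$ by the scalar
\[
\frac{[\rho_t(\gamma^{-1}a\gamma)f,f]}{[f,f]}
=\int_\Omega\psi_t(\gamma^{-1}a\gamma)\,d\mu(\psi)
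=\av_{n\in M'}\chi_t(n\gamma^{-1}a\gamma n^{-1})=\phi_{(\chi^\gamma)_t}(T_a).
\]

Next we reduce \eqref{tame} to the case $t=0$. For $n=am\in N$, define
$c(n)\in E$ by $c(n)(\psi)=\log|\psi(a)|$. Then $\rho_t(n)=e^{tc(n)}\rho_0(n)$ and
$c(nn')=c(n)+n\cdot c(n')$, where the dot denotes translation of functions on
$\Omega$. Since $c$ is constant on left cosets of $M$, we can form
$u=\av_{n'\in M'}c(n')$, and then $c(n)=u-n\cdot u$ for $n\in M'$. Consequently
\[
\rho_t(n)=e^{tu}\rho_0(n)e^{-tu}\ \text{ for $n\in M'$.}
\]
The function $u$ is real and $u(\psi^\dagger)=-u(\psi)$, so multiplication by
$e^{tu}$ is a form-preserving bijection of $E_0^\gamma$ onto $E_t^\gamma$.

So suppose $t=0$. Write $f=\sum_j\lambda_j\rho_0(a_j)1$, and put
$y=\sum_j\lambda_jT_{\gamma a_j}$. Then
$y(e\otimes1)=p_M(\gamma\otimes f)=\gamma\otimes f$. Since $\H(N,M)$ acts on
$e\otimes 1$ by $\phi_\chi$, and $[1,1]=1$, we obtain
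\[
[f,f]=\phi_\chi(y^*y)\quad\text{and}\quad
\phi_{\chi^\gamma}(z)[f,f]=\phi_\chi(y^*zy).
\]
Because $[f,f]\neq0$, \eqref{tame} follows from \eqref{state}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{metab}]
We know that $C^*(\Gamma,M)$ exists for every Hall pair. Suppose that some $\pi$
has no dilation, and fix $t\geq 0$. By Lemma~\ref{lines}, $V_t^M$ is an
inner-product space, and is an orthogonal sum of lines on which $\H(N,M)$ acts by
the characters $\phi_{(\chi^\gamma)_t}$. By \eqref{tame} and
Lemma~\ref{chars}(b), for each $a\in A$ the numbers $|\chi^\gamma(a)|$ are bounded
over the $\gamma$ which occur. The orbit of $a$ in $Q$ is finite, so the numbers
$\phi_{(\chi^\gamma)_t}(T_a)$ are bounded too. Thus $\H(N,M)$ acts on $V_t^M$ by
bounded operators. So does all of $\H(\Gamma,M)$, because
$T_\delta^*T_\delta\in\H(N,M)$ for every $\delta\in\Gamma$.

We therefore have a representation $\pi_t$ of $\H(\Gamma,M)$ on the completion of
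$V_t^M$, in which $\H(N,M)$ acts on $e\otimes1$ by $\phi_{\chi_t}$. Applying
Lemma~\ref{chars}(b) to $a_0$ gives elements $z_1,\dots,z_d$ such that
\[
|\chi(a_0)|^{1+t}\leq1+\max_i\|\pi_t(z_i)\|\ \text{ for every $t\geq0$.}
\]
By \eqref{nonunitary} the left-hand side is unbounded, so $C^*(\Gamma,M)$ does not
exist.
\end{proof}

\section{The main theorem}

Recall that $\LL$ is the set of finite intersections of conjugates of $M$.

\begin{thm}\label{main}
Let $(\Gamma,M)$ be a Hecke pair which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $M$ is ascendant in $\Gamma$ or, more generally, $M$ lies in an
ascendant subgroup $N$ for which $(N,M)$ is a Hall pair;
\item[(b)] $M$ has finite index in every subgroup generated by $M$ and finitely
many of its conjugates;
\item[(c)] $\Gamma$ is metabelian and $C^*(\Gamma,M)$ exists.
\end{enumerate}
Then $U\mapsto\pi_U$ is an equivalence of $\mathcal C(\Gamma,M)$ with the category
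of representations of $\H(\Gamma,M)$, and $pC^*(\Gbar)p$ is the enveloping
$C^*$-algebra of $\H(\Gamma,M)$.

In case \textup{(b)}, restriction to $\Gamma$ is an equivalence of the category of
all continuous unitary representations of $\Gbar$ with $\mathcal C(\Gamma,M)$ if
and only if
\begin{enumerate}
\item[$(*)$] for each $L\in\LL$ there are conjugates $M_1,\dots,M_r$ of $M$ such
that, with $F=\langle L,M_1,\dots,M_r\rangle$, every irreducible constituent of
the finite-dimensional representation of $F$ on $\ell^2(F/L)$ has a nonzero vector
fixed by one of the $M_i$.
\end{enumerate}
\end{thm}

\begin{proof}
For the first assertion we must show that every representation $\pi$ of
$\H(\Gamma,M)$ has a dilation. Case (a) follows from Theorem~\ref{transfer}, since
$(M,M)$ is a Hall pair. Case (c) is Theorem~\ref{metab} with $A$ the commutator
subgroup.

In case (b), let $V$ be as in Lemma~\ref{indef}, and let $F$ be a subgroup in
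which $M$ has finite index. On the Hilbert space $\K=\ell^2(F/M)\otimes H$, the
form \eqref{form} is given by a bounded self-adjoint operator $P$ commuting with
$F$. The space $\K$ is generated by its $M$-fixed vectors. The natural map
$\K\to V$ sends these into $V^M=H$, so $P$ is positive on $\K^M$. By
Lemma~\ref{spectral}, the form is positive on $\lsp FH$. The normal closure $N$ of
$M$ is a directed union of such subgroups $F$, so the form is positive on
$\lsp NH$, and Theorem~\ref{transfer} applies.

For the second assertion, we have to decide when every continuous unitary
representation of $\Gbar$ is generated by its $M$-fixed vectors. Note that (b)
implies $|F:L|<\infty$ for every group $F$ of the form in $(*)$. Suppose that
$(*)$ holds, and that in some continuous representation the subspace generated
by the $M$-fixed vectors has a nonzero orthogonal complement $\K'$. Then $\K'$
contains a nonzero vector fixed by some $L\in\LL$. Under the group $F$ in $(*)$,
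this vector generates a quotient of $\ell^2(F/L)$. So $\K'$ contains a nonzero
vector fixed by a conjugate of $M$, and hence one fixed by $M$, which is
impossible.

Now suppose that $(*)$ fails for $L$. For each finite set $\Sigma$ of conjugates of
$M$, let $F_\Sigma$ be the group which they generate together with $L$. By
Frobenius reciprocity, there is a unitary representation of $F_\Sigma$ which has an
$L$-fixed unit vector $v_\Sigma$, and has no nonzero vector fixed by a member of
$\Sigma$. The coefficient $\varphi_\Sigma(\gamma)=(\gamma v_\Sigma\mid v_\Sigma)$,
extended by zero, is positive definite on $\Gamma$ and equal to $1$ on $L$. Let
$\varphi$ be a pointwise cluster point of the net $(\varphi_\Sigma)$. The cyclic
unit vector $v$ in the representation associated to $\varphi$ is fixed by $L$, so
this representation extends continuously to $\Gbar$. For each conjugate $M'$ of
$M$ we have
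\[
\|p_{M'}v\|^2=\av_{m\in M'}\varphi(m).
\]
This is a finite mean over $M'/(M'\cap L)$, and the same mean of $\varphi_\Sigma$
vanishes whenever $M'\in\Sigma$. So $p_{M'}v=0$ for all $M'$, and $v$ is orthogonal
to the subspace generated by the $M$-fixed vectors.
\end{proof}

\begin{remark}\label{rem}
Every protonormal Hecke subgroup satisfies (b), because the group generated by
$M$ and conjugates $M_1,\dots,M_r$ is then $M_1\cdots M_rM$, which is a finite
union of cosets of $M$.

Ascendant Hecke subgroups satisfy (b) as well, so $(*)$ applies to them. Indeed,
each locally compact group has a largest closed normal subgroup in which compact
sets generate relatively compact subgroups, its locally elliptic radical
\cite{Pl}. The radical of an open normal subgroup lies in the radical of the whole
group. So transfinite induction shows that the closure of $M$, and hence each of
its conjugates, lies in the radical of $\Gbar$.
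\end{remark}

If we keep the normality hypothesis of \cite{LR} and drop the semigroup, then
$(*)$ becomes a condition on indices.

\begin{cor}\label{index}
Let $(\Gamma,M)$ be a Hecke pair in which $M$ is normal in a normal subgroup of
$\Gamma$. Then $U\mapsto\pi_U$ is an equivalence between the continuous unitary
representations of $\Gbar$ and the representations of $\H(\Gamma,M)$ if and only if
for each $L\in\LL$ there are conjugates $M_1,\dots,M_r$ of $M$ such that
\[
\sum_{J\subset\{1,\dots,r\}}\frac{(-1)^{|J|}}{|L\prod_{j\in J}M_j:L|}=0.
\]
\end{cor}

\begin{proof}
The subgroup $M$ is protonormal, so (b) holds. The functor is faithful only if
every nonzero $U$ has a nonzero $M$-fixed vector, so by Theorem~\ref{main} it is an
equivalence exactly when $(*)$ holds. Here $L$ and the $M_j$ are normal in $F$.
So the projections $p_{M_j}$ on $\ell^2(F/L)$ commute with $F$ and with each other,
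and $\prod_j(1-p_{M_j})$ is the projection on the sum of the constituents in which
no $M_j$ fixes a nonzero vector. Its trace is $|F:L|$ times the displayed sum.
\end{proof}

In the setting of \cite{LR}, the Ore condition ensures that each $L\in\LL$
contains a single conjugate $M_1$ of $M$, and the sum is $1-1$. There the
enveloping algebra is $C^*(N/M)\rtimes S$ by \cite{LL}, so we recover
\cite[Theorem~3.1]{LR}.

\section{Examples}\label{exs}

We give some pairs to which Theorem~\ref{main} applies, and then the two
counterexamples announced in the introduction.

\begin{examples}
(a) Every subgroup of a nilpotent group is subnormal. So every Hecke pair
$(N\rtimes G,M)$ with $N$ nilpotent and $M\subset N$ is a Hall pair, whatever $G$
is. For instance, let $N=\Q^2\times\Q$ be the Heisenberg group with product
$(v,s)(w,t)=(v+w,s+t+\det(v,w))$, let $G=SL_2(\Q)$ act on the first coordinate, and
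let $M=\Z^2\times\Z$. The conjugates of $M$ are commensurable lattices of equal
covolume in the real Heisenberg group, so they are not directed downwards. The
subgroup $M$ is not normal in its normal closure $N$. Finally, $\Gbar$ has the
discrete quotient $SL_2(\Q)$, so it does not have subexponential growth.

(b) Let $\Gamma$ be the group of upper triangular matrices in $GL_n(\Q)$, and let
$M=\Gamma\cap GL_n(\Z)$. For $d_k=\operatorname{diag}(k,k^2,\dots,k^n)$, the group
$d_kMd_k^{-1}$ contains $M$ with finite index. The conjugates of $M$ are finitely
generated and have diagonal entries $\pm1$, so any finitely many of them lie in one
$d_kMd_k^{-1}$. Thus condition (b) of Theorem~\ref{main} holds.
\end{examples}

\begin{example}
Let $\Gamma=\Q\rtimes\Q^\times$, $M=\{0\}\rtimes\{\pm1\}$ and
$N=\Q\rtimes\{\pm1\}$. Then $T_{(r,g)}=c_ru_g$, where $c_r=T_{(r,1)}$ is
self-adjoint, $u_g=T_{(0,g)}$ is unitary, and
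\[
2c_rc_s=c_{r+s}+c_{r-s},\qquad u_gc_ru_g^*=c_{gr}.
\]
In any representation we have
$\|\pi(c_r)\|=\|\pi(c_{2r})\|=\|2\pi(c_r)^2-1\|$, which forces
$\|\pi(c_r)\|\leq1$. So $(\Gamma,M)$ is a Hall pair by Theorem~\ref{main}(c). But
$(N,M)$ is not, because $\H(N,M)$ has the characters $c_r\mapsto\cosh(tr)$ for all
real $t$. Thus Hall's equivalence passes up from normal subgroups, but need not
pass down to them.

The formulas $c_r\delta_x=\cosh(r/x)\delta_x$ and $u_g\delta_x=\delta_{|g|x}$ define a
$*$-representation of $\H(\Gamma,M)$ on the finitely supported functions in
$\ell^2(\Q_+^\times)$, in which $c_1$ is unbounded. So this Hecke algebra has an
enveloping $C^*$-algebra but is not a $BG^*$-algebra (one whose
$*$-representations on inner-product spaces are all bounded). Palma noted the lack
of such an example after \cite[Open Question~4.5]{P3}.
\end{example}

For the counterexamples, let $W$ be the Coxeter group with generators
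$s_1,\dots,s_4$ and relations $s_i^2=(s_is_j)^3=e$ for $i\neq j$. We treat two
values of a parameter $q$. For $q=1$, take $\Gamma=W$ and $B=\{e\}$. For $q=3$, take
for $\Gamma$ a split Kac--Moody group over $\mathbb F_3$ whose $4\times4$ Cartan
matrix has all its off-diagonal entries equal to $-1$, and for $B$ its standard
Borel subgroup.

We use the following standard facts (see \cite{Mar} for the Tits system, and
\cite[Ch.~IV, \S2, Exercises 22--24]{Bou} for the Hecke algebra). In both cases
$\Gamma$ is the disjoint union of the double cosets $BwB$ for $w\in W$, we have
$|BwB/B|=q^{\ell(w)}$, and $M:=B\cup Bs_1B$ is a subgroup. The algebra
$\H(\Gamma,B)$ is presented by the self-adjoint generators $t_i=\chi_{Bs_iB}$ and the
relations
\[
(t_i-q)(t_i+1)=0,\qquad t_it_jt_i=t_jt_it_j,
\]
and $\chi_{BwB}=t_{i_1}\cdots t_{i_l}$ when $w=s_{i_1}\cdots s_{i_l}$ is a reduced
word.

\begin{thm}\label{counter}
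In both cases $C^*(\Gamma,M)$ exists and $(\Gamma,M)$ is not a Hall pair. For $q=1$,
the first map in \eqref{completions} is not injective. For $q=3$, the first map is
an isomorphism and the second is not injective.
\end{thm}

\begin{proof}
Put $e_i=(1+t_i)/(1+q)$ and $\tau=q/(1+q)^2$. The defining relations say exactly that
the $e_i$ are idempotents and that
\begin{equation}\label{TL}
e_ie_je_i-\tau e_i=e_je_ie_j-\tau e_j\ \text{ for $i\neq j$.}
\end{equation}
The element $e_1$ is the averaging projection for $M$. So
$\H(\Gamma,M)=e_1\H(\Gamma,B)e_1$, and
\begin{equation}\label{Tword}
T_\gamma=q^{-l}e_1t_{i_1}\cdots t_{i_l}e_1
\end{equation}
when $\gamma\in BwB$ and $w=s_{i_1}\cdots s_{i_l}$ is reduced.

We first bound an arbitrary representation $\pi$ of $\H(\Gamma,M)$ on $H$. Let $V$ be
as in Lemma~\ref{indef}. Then $\H(\Gamma,B)$ acts on $V^B$, and we put $H_j=e_jV^B$,
so that $H_1=H$. Fix $i\neq j$, and write the common value in \eqref{TL} as
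$(1-\tau)f$. Then $f=f^*$ and $fe_i=fe_j=f$, whence $f^2=f$. For $v\in H_j$, put
$v'=fv\in H_i\cap H_j$ and $v''=v-v'$. The vector $v'$ is orthogonal to both $v''$
and $e_iv''$, and $e_je_iv''=\tau v''$. Hence
\[
[e_iv'',e_iv'']=\tau[v'',v''].
\]
It follows that $v\mapsto v'+\tau^{-1/2}e_iv''$ is a form-preserving map of $H_j$ into
$H_i$. Taking $i=1$ shows that the form is positive on every $H_j$. We also see
that $\|e_iv\|\leq\|v\|$, and that in the decomposition
\[
t_iv=(v'-v'')+\big((q-1)v'+(1+q)e_iv''\big)
\]
the first term is a vector of norm $\|v\|$ in $H_j$, while the second lies in $H_i$
and has squared norm $(q-1)^2\|v'\|^2+q\|v''\|^2$. For $v\in H_i$ we have $t_iv=qv$.

Now give $Y=H_1+\dots+H_4$ the seminorm
\[
|\xi|=\inf\Big\{\sum_j\|v_j\|:\xi=\sum_jv_j,\ v_j\in H_j\Big\}.
\]
The previous paragraph shows that each $t_i$ maps $Y$ into itself, and that
\[
\|e_1\xi\|\leq|\xi|\quad\text{and}\quad|t_i\xi|\leq\kappa|\xi|,\quad\text{where }
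\kappa=1+\max(q-1,\sqrt q).
\]
Since $|h|\leq\|h\|$ for $h\in H$, \eqref{Tword} gives
$\|\pi(T_\gamma)\|\leq(\kappa/q)^l$. This bound does not depend on $\pi$, so
$C^*(\Gamma,M)$ exists. For $q=3$ we have $\kappa=3$. Then every representation is
contractive for the $L^1$-norm, and the first map in \eqref{completions} is an
isomorphism.

Next we exhibit a representation with no dilation. Give $\C^4$ a basis
$\alpha_1,\dots,\alpha_4$ and the Hermitian form with $[\alpha_i,\alpha_i]=1$ and
$[\alpha_i,\alpha_j]=-\sqrt\tau$ for $i\neq j$. The operators
$e_i\xi=[\xi,\alpha_i]\alpha_i$ are self-adjoint idempotents for which both sides of
\eqref{TL} vanish, so they define an action of $\H(\Gamma,B)$. The range of $e_1$ is
the line $\C\alpha_1$, on which the form is positive definite. Hence
$\phi(x)=[x\alpha_1,\alpha_1]$ is a one-dimensional representation of
$\H(\Gamma,M)$.

If $\phi$ had a dilation, then the action of $\H(\Gamma,B)$ on its $B$-fixed vectors
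would give $\phi(x^*x)\geq0$ for all $x\in\H(\Gamma,B)e_1$. However, the element
$x=e_1-\tau^{-1/2}(e_2+e_3+e_4)e_1$ sends $\alpha_1$ to $\alpha_1+\dots+\alpha_4$, so
\[
\phi(x^*x)=4-12\sqrt\tau=
\begin{cases}-2&\text{if $q=1$,}\\4-3\sqrt3&\text{if $q=3$.}\end{cases}
\]
Both values are negative, so $(\Gamma,M)$ is not a Hall pair. For $q=3$ it follows that
the second map in \eqref{completions} is not injective.

Finally, for $q=1$ we compute
$t_4t_3t_2\alpha_1=-(\alpha_1+\alpha_2+2\alpha_3+4\alpha_4)$, and hence
$\phi(T_{s_4s_3s_2})=5/2$. This element of $\H(\Gamma,M)$ has $L^1$-norm $1$, so the
first map in \eqref{completions} is not isometric, and is therefore not injective.
\end{proof}

\end{document}
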